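\documentclass[a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\title{A short proof of Tawn's presentation\\ for the pure Hilden group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Braid}[1]{\mathbf{B}_{#1}}
\newcommand{\PureBraid}[1]{\mathbf{P}_{#1}}
\newcommand{\Hilden}[1]{\mathbf{H}_{#1}}
\newcommand{\PureHilden}[1]{\mathbf{P\!H}_{#1}}
\newcommand{\Y}{\mathbf{Y}}
\newcommand{\comm}{\rightleftarrows}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\maketitle

\begin{abstract}
Take $n$ unknotted, unlinked arcs in the upper half-space with their feet
on the boundary plane. The pure Hilden group consists of the pure braids
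on the $2n$ feet that extend to homeomorphisms of the half-space
preserving the arcs. Tawn found a finite presentation for this group by
means of a long case analysis.

We give a short proof of the same presentation. The generators that move
a given foot span a free group of loops, and two brief calculations show
that the relations govern these free groups correctly. A surgery argument
on arcs in the plane does the rest.
\end{abstract}

\section{Introduction}

Let $a=a_1\cup\dots\cup a_n\subset\R^3_+$ be the caps used to form the
plat closure of a braid on $2n$ strings, so that $a_i$ joins strings
$2i-1$ and $2i$. The braids $b\in\Braid{2n}$ for which the tangle $a\,b$
is isotopic to $a$ form the Hilden group $\Hilden{2n}$. As mapping
classes of the plane, they are the braids that extend to homeomorphisms
of $(\R^3_+,a)$. The pure ones form the pure Hilden group
\[
  \PureHilden{2n}=\Hilden{2n}\cap\PureBraid{2n}.
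\]

Hilden~\cite{Hilden} found generators for the spherical version of
$\Hilden{2n}$, and Birman~\cite{Birman} used its double cosets to study
plats. Finite presentations for $\Hilden{2n}$ are due to
Tawn~\cite{Tawn1} and to Brendle--Hatcher~\cite{BH}, who remark that
their method does not give one for the pure subgroup. That case was
settled by Tawn~\cite{Tawn2}. His theorem has since been applied by
Omori--Yoshida~\cite{OY} and Kokkinakis~\cite{Kokkinakis}, but we know of
no second proof.

To state it, write
$A_{rs}=\sigma_{s-1}\cdots\sigma_{r+1}\,\sigma_r^2\,
\sigma_{r+1}^{-1}\cdots\sigma_{s-1}^{-1}$ for Artin's generators of
$\PureBraid{2n}$. For $1\le i<j\le n$ and $1\le k\le n$ put
\begin{align*}
  x_{ij}=x_{ji}&=A_{2i-1,2j-1}\,A_{2i-1,2j}, &
  p_{ij}=p_{ji}&=x_{ij}\,A_{2i,2j-1}\,A_{2i,2j},\\
  y_{ij}=y_{ji}&=A_{2i-1,2j-1}\,A_{2i,2j-1}, &
  t_k&=A_{2k-1,2k}.
\end{align*}
(In \cite{Tawn2} the generators are given by diagrams. Our formulae
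single out the odd foot of each cap; conjugating by
$\sigma_1\sigma_3\cdots\sigma_{2n-1}$ gives the version with the even
foot.) We write $g\comm h$ for the relation $gh=hg$.

\begin{theorem}[Tawn]\label{main}
  We have $\PureHilden{2n}=\langle S\mid R\rangle$, where $S$ consists of
  the $p_{ij}$, $x_{ij}$, $y_{ij}$ and $t_k$, and $R$ consists of the
  following relations, in which $\alpha,\beta,\gamma\in\{p,x,y\}$.
  \begin{align}
    p_{ij}&\comm t_k && \tag{C-$pt$}\label{Cpt}\\
    t_i&\comm t_j && \tag{C-$tt$}\label{Ctt}\\
    x_{ij}&\comm t_k && i<j,\ k\ne i \tag{C-$xt$}\label{Cxt}\\
    y_{ij}&\comm t_k && i<j,\ k\ne j \tag{C-$yt$}\label{Cyt}\\
    \alpha_{ij}&\comm\beta_{kl}
      && (i,j,k,l)\text{ cyclically ordered} \tag{C1}\label{C1}\\
    \alpha_{ij}&\comm\beta_{ik}\,\gamma_{jk}
      && \text{as in Table~\ref{table}} \tag{C2}\label{C2}\\
    \alpha_{ik}&\comm p_{jk}\,\beta_{jl}\,p_{jk}^{-1}
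      && (i,j,k,l)\text{ cyclically ordered} \tag{C3}\label{C3}\\
    x_{ij}&\comm p_{ij}\,t_i && i<j \tag{M-$x$}\label{Mx}\\
    y_{ij}&\comm p_{ij}\,t_j && i<j \tag{M-$y$}\label{My}
  \end{align}
\end{theorem}

\begin{table}[!htb]
  \[
  \begin{array}{c|cccc}
    i<j<k & (*,p,p) & (*,y,y) & (x,x,p) & (y,p,x)\\
    j<k<i & (*,p,p) & (*,x,y) & (y,y,p) & (x,p,x)\\
    k<i<j & (*,p,p) & (*,x,x) & (x,y,p) & (y,p,y)
  \end{array}
  \]
  \caption{The triples $(\alpha,\beta,\gamma)$ in \eqref{C2}, with $*$
  any of $p$, $x$, $y$}
  \label{table}
\end{table}

The proof in \cite{Tawn2} starts from a complex of cut systems which, in
\cite{Tawn1}, is shown to be simply connected and is then pruned to its
short edges. It goes on to find the edge orbits, edge stabilisers and
face orbits. The resulting relations are deduced from $R$ using an action
of the framed braid group on words, and this action has to be tested
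against each relation in turn.

We keep only the first of these ideas, the surgery argument of
\cite[\S3]{Tawn1}, and we prove the version that we need. Instead of
pruning the complex we enlarge it, allowing an edge to change one arc
arbitrarily. Such a change comes from pushing one foot round a loop, and
the pushes of one foot form a free group with a basis contained in $S$.
So we can handle all of them at once, as loops, with no orbits to list,
no edge stabilisers to compute and no action on words to construct. We
assume only standard facts about braids and surfaces, and no earlier
theorem on Hilden groups.

Section~\ref{generators} describes the generators and checks the
relations, and Section~\ref{complex} treats the complex. In
Section~\ref{subgroups} we state two properties of the free subgroups.
We deduce Theorem~\ref{main} from them in Section~\ref{lifting} and prove
them in Section~\ref{properties}.

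\section{The generators}\label{generators}

For $i\ne j$ let $u_{ij}=x_{ij}$ if $i<j$ and $u_{ij}=y_{ij}$ if $i>j$.
Thus $\{u_{ij},u_{ji}\}=\{x_{ij},y_{ij}\}$. The relations \eqref{Cxt},
\eqref{Cyt}, \eqref{Mx} and \eqref{My} become
\begin{equation}\label{ut}
  u_{ij}\comm t_k\quad(k\ne i),\qquad u_{ij}\comm p_{ij}\,t_i.
\end{equation}
The three rows of Table~\ref{table} now say the same thing. Column by
column, for $(i,j,k)$ cyclically ordered, they read
\begin{align}
  \alpha_{ij}&\comm p_{ik}\,p_{jk}, &
  \alpha_{ij}&\comm u_{ki}\,u_{kj}, \label{all}\\
  u_{ij}&\comm u_{ik}\,p_{jk}, &
  u_{ji}&\comm p_{ik}\,u_{jk}. \label{mixed}
\end{align}

Let $z_{2i-1},z_{2i}$ be the feet of $a_i$, let
$Z_i=\{z_{2i-1},z_{2i}\}$ and let $Z=\bigcup Z_i$. We regard braids as
compactly supported mapping classes of $(\R^2,Z)$, acting on the right,
with $\sigma_r$ a clockwise half twist. Arcs and homeomorphisms of the
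plane will be piecewise linear. Following
Margalit--McCammond~\cite{MM}, place $z_1,\dots,z_{2n}$ clockwise at the
vertices of a convex polygon, so that $A_{rs}$ is the clockwise full
twist about the chord $z_rz_s$. Let $\delta_i$ be the side
$z_{2i-1}z_{2i}$ and let $d_i$ be the vertical disc bounded by
$\delta_i\cup a_i$.

For $X\subset Z$ let $D(X)$ be a thin disc neighbourhood of the convex
hull of $X$, and let $T_X$ be the clockwise full twist of this disc,
which is a Dehn twist about its boundary. We abbreviate
$D(\bigcup_{i\in I}Z_i)$ to $D_I$. If $X$ and $Y$ have disjoint convex
hulls, put $A_{X,Y}=T_{X\cup Y}T_X^{-1}T_Y^{-1}$. This braid carries
either of $D(X)$, $D(Y)$ once clockwise round the other, and it is
supported in $D(X\cup Y)$ away from these two discs (taken thinner). If
$X$, $Y$, $W$ lie in disjoint stretches of the perimeter, in clockwise
order, then going round $X$ and then round $Y$ amounts to going round
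both:
\begin{equation}\label{lantern}
  A_{X,W}\,A_{Y,W}=A_{X\cup Y,W}.
\end{equation}
This is the lantern relation. It gives
\[
  p_{ij}=A_{Z_i,Z_j},\qquad u_{ij}=A_{\{z_{2i-1}\},Z_j},\qquad
  t_k=T_{Z_k}.
\]

\begin{proposition}\label{hold}
  The elements of $S$ lie in $\PureHilden{2n}$ and satisfy $R$.
\end{proposition}

\begin{proof}
  The braid $t_k$ spins $a_k$. The braids $p_{ij}$ and $u_{ij}$ are
  realised by shrinking $a_j$ and carrying it round both feet, or one
  foot, of $a_i$. So $S\subset\PureHilden{2n}$.

  In the first five families of relations the two elements have disjoint
  supports. The same is true in \eqref{all} and \eqref{mixed}, where
  \eqref{lantern} writes the right-hand element as $A_{X\cup Y,W}$ and
  the left-hand one is supported in $D(X\cup Y)$. It is also true in
  \eqref{C3}, because $D_{jl}\cdot p_{jk}^{-1}$ joins $\delta_j$ to
  $\delta_l$ by a band passing behind $\delta_k$, outside the polygon,
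  and so can be taken to miss $D_{ik}$. Finally $u_{ij}$ commutes with
  $t_j$ and with $p_{ij}t_it_j=T_{Z_i\cup Z_j}$, hence with $p_{ij}t_i$.
\end{proof}

We will use three standard facts; see \cite[Chapters 3, 4 and 9]{FM}, and
\cite[Theorem 2.3]{MM} for this form of the first.
\begin{itemize}
\item[(i)] The group $\PureBraid{n}$ is presented by the relations
  \eqref{C1}, \eqref{C2}, \eqref{C3} with $\alpha=\beta=\gamma=p$,
  reading $p_{ij}$ as $A_{ij}$.
\item[(ii)] A pure braid that preserves each $\delta_i$ is a framed pure
  braid of these $n$ segments, and so is a word in the $p_{ij}$ and
  $t_k$.
\item[(iii)] Pushing a point $z\in Z$ round loops embeds
  $\pi_1(\R^2\setminus(Z\setminus\{z\}),z)$ in $\PureBraid{2n}$.
\end{itemize}

Let $\Omega_j=\R^2\setminus\bigcup_{l\ne j}\delta_l$. By (iii) we may
regard
\[
  \Pi_j=\pi_1(\Omega_j\setminus\{z_{2j}\},\,z_{2j-1})
\]
as a subgroup of $\PureBraid{2n}$. It is free on the clockwise lassos,
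with straight tails, round $z_{2j}$ and round the $\delta_l$ with
$l\ne j$. These are $t_j$ and the $u_{jl}$. In particular
$\Pi_j\subset\PureHilden{2n}$.

The next lemma uses the same motion as Tawn's proof of transitivity on
cut systems.

\begin{lemma}\label{slide}
  Let $\Omega\subset\Omega_j$ be a connected open set containing
  $\delta_j$, and let $c\subset\Omega$ be an arc with the same ends as
  $\delta_j$. Then there is a loop in $\Omega\setminus\{z_{2j}\}$ whose
  class in $\Pi_j$ is represented by a homeomorphism supported in
  $\Omega$ and taking $\delta_j$ to $c$.
\end{lemma}

\begin{proof}
  Shorten $\delta_j$ by sliding $z_{2j-1}$ almost to $z_{2j}$, turn the
  short segment about $z_{2j}$ until it lies in $c$, and slide its free
  end out along $c$. Extend this motion to an ambient isotopy supported
  in $\Omega$.
\end{proof}

\section{The complex}\label{complex}

A \emph{system} is an $n$-tuple $v=(v_1,\dots,v_n)$ of disjoint arcs in
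the plane, with $v_i$ joining $z_{2i-1}$ to $z_{2i}$. We do not pass to
isotopy classes, and we use the same letter for a system and for the
union of its arcs. Let $\delta=(\delta_1,\dots,\delta_n)$. Call $v$
\emph{admissible} if $v=\delta\cdot\phi$ for a homeomorphism $\phi$
representing an element of $\PureHilden{2n}$. A system that differs from
an admissible one in a single arc is again admissible: apply $\phi^{-1}$
and use Lemma~\ref{slide}.

Call $v$ \emph{generic} if, for each $i$, either $v_i=\delta_i$ or the
interior of $v_i$ meets $\delta$ only in finitely many transverse
crossings. In that case let $|v|$ be the number of components of
$v\setminus\delta$. It is zero only for $v=\delta$.

\begin{definition}
  The vertices of the complex $\Y$ are the generic admissible systems.
  Two vertices span an edge if they differ in exactly one arc. We attach
  a triangle to any three vertices that differ only in their $j$th arcs,
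  for some $j$. We attach a rectangle to any four vertices obtained, for
  some $i\ne j$, by combining two choices of $i$th arc with two choices
  of $j$th arc, the other arcs being fixed.
\end{definition}

A \emph{wave} for a vertex $v$ is a subarc $\omega$ of $\delta$ whose
interior misses $v$ and whose ends lie on a single arc $v_j$; compare
Negami--Okita~\cite{NO}. Necessarily $v_j\ne\delta_j$. We allow $\omega$
to end at points of $Z$, or to meet $v_j$ from opposite sides.

\begin{lemma}\label{wave}
  Every vertex $v\ne\delta$ has a wave.
\end{lemma}

\begin{proof}
  Write $v=\delta\cdot\phi$ and extend $\phi$ over $(\R^3_+,a)$. The
  discs $d_i\cdot\phi$ are disjoint and meet the plane in the $v_i$.
  Recording a letter $e_i$ for each crossing with $d_i\cdot\phi$ defines
  a homomorphism
  \[
    \pi_1(\R^3_+\setminus a)\longrightarrow
    \langle e_1,\dots,e_n\mid e_1^2,\dots,e_n^2\rangle .
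  \]
  Choose $l$ with $v_l\ne\delta_l$, and let the interior of $\delta_l$
  cross $v_{j_1},\dots,v_{j_r}$ in turn. The boundary of a thin
  neighbourhood of $\delta_l$ in the plane bounds a dome over $a_l$, so
  the word
  \[
    e_l\,e_{j_1}\cdots e_{j_r}\,e_l\,e_{j_r}\cdots e_{j_1}
  \]
  that it records is trivial. Two adjacent letters must therefore agree.
  Hence two consecutive terms of $l,j_1,\dots,j_r,l$ agree, and the
  corresponding piece of $\delta_l$ is a wave.
\end{proof}

Given a wave $\omega$, replace the part of $v_j$ between its ends by
$\omega$. Unless the result is $\delta_j$, push the new part slightly off
$\delta$. This can be done so that two crossings are replaced by at most
one or, if $\omega$ has an end in $Z$, so that one crossing disappears.
In every case this \emph{surgery} gives an adjacent vertex $v^*$ with
$|v^*|<|v|$.

The following is a planar form of the substitution argument in
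\cite[\S3]{Tawn1}, which is in the spirit of Hatcher~\cite{Hatcher}.

\begin{theorem}\label{simply}
  The complex $\Y$ is connected and has trivial fundamental group.
\end{theorem}

\begin{proof}
  Repeated surgery joins any vertex to $\delta$.

  Let $\delta=v^0,v^1,\dots,v^m=\delta$ be an edge path, with stationary
  steps allowed. We contract it by induction on $\sum|v^s|$. If the sum
  is not zero, let $\omega$ be shortest among the finitely many waves for
  the vertices of the path. Say that it is a wave for $v^s$, with ends on
  the $j$th arc $c$. Let $v^q,\dots,v^r$ be the maximal run of
  consecutive terms, with $q\le s\le r$, whose $j$th arc is $c$. Since
  $c\ne\delta_j$ we have $0<q\le r<m$.

  We claim that $\omega$ is a wave for every term of the run. Suppose
  that it is a wave for $v$, and that a neighbour $v'$ in the run differs
  from $v$ in the $k$th arc. The circle formed by $\omega$ and a subarc
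  of $c$ misses $v_k$, so it does not separate the two points of $Z_k$.
  As $v'_k$ misses $c$, it crosses $\omega$ an even number of times. Two
  consecutive crossings along $\omega$ would bound a shorter wave for
  $v'$, so there are none. This proves the claim.

  We can therefore perform one and the same surgery on all the terms of
  the run. The vertices $v^{q-1}$, $v^q$, $(v^q)^*$ differ only in their
  $j$th arcs, and so do $v^{r+1}$, $v^r$, $(v^r)^*$. So we obtain a new
  edge path, homotopic to the old one across two triangles and a row of
  rectangles, some of which may be degenerate. Its sum is smaller.
\end{proof}

\section{The point pushing subgroups}\label{subgroups}

From now on the letters of $S$ denote elements of the abstract group
$\Gamma=\langle S\mid R\rangle$. Proposition~\ref{hold} gives a
homomorphism $\pi\colon\Gamma\to\PureHilden{2n}$, which we must show is
bijective. Define subgroups of $\Gamma$ by
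\[
  F=\langle\,\text{all }p_{ij}\text{ and }t_k\,\rangle,\qquad
  K_j=\langle\, t_j,\ u_{jl}\ (l\ne j)\,\rangle .
\]
The generators of $K_j$ map to a free basis of $\Pi_j$, so $\pi$
restricts to an isomorphism $K_j\to\Pi_j$. Thus elements of $K_j$ are
homotopy classes of loops, and any identity between such loops holds in
$\Gamma$. In Section~\ref{properties} we will prove the following.
\begin{itemize}
\item[(A)] The subgroup $F$ normalises $K_j$.
\item[(B)] If $i,j,k$ are distinct, then $p_{ik}$, $u_{ik}$ and $u_{ki}$
  commute with every loop in $K_j$ that misses $D_{ik}$.
\end{itemize}
By (A), the set $G_j=K_jF$ is a subgroup of $\Gamma$.

\begin{proposition}\label{inject}
  The map $\pi$ is injective on $G_j$, and in particular on $F$.
\end{proposition}

\begin{proof}
  By \eqref{Cpt} and \eqref{Ctt}, any element of $G_j$ can be written as
  $h\,w\prod_{l\ne j}t_l^{m_l}$, where $h\in K_j$ and $w$ is a word in
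  the $p_{ik}$. Suppose that its image is trivial. Deleting the odd
  strings kills $h$ and the $t_l$ and turns $p_{ik}$ into
  $A_{ik}\in\PureBraid{n}$, so $w=1$ in $\Gamma$ by (i). The linking
  number of strings $2l-1$ and $2l$ is $m_l$, so each $m_l=0$. Now
  $\pi(h)=1$, and hence $h=1$.
\end{proof}

\section{Lifting edges and faces}\label{lifting}

Say that a coset $Fg$ \emph{lies over} a system $v$ if
$v=\delta\cdot\phi$ for some homeomorphism $\phi$ representing $\pi(g)$.
Write $Fg\sim_jFg'$ if $G_jg=G_jg'$. Both notions are preserved when we
\emph{translate}, that is, multiply the cosets on the right by an element
of $\Gamma$ and apply to the systems a homeomorphism representing its
image. The next two lemmas do not require the systems to be generic, so
we may translate freely in proving them.

\begin{lemma}\label{edge}
  Suppose that $v$ and $v'$ differ at most in their $j$th arcs and that
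  $Fg$ lies over $v$. Then exactly one coset $Fg'\sim_jFg$ lies over
  $v'$.
\end{lemma}

\begin{proof}
  Translate so that $g=1$ and $v=\delta$. Lemma~\ref{slide} provides a
  suitable $g'\in K_j$. If $g''\in G_j$ and $Fg''$ also lies over $v'$,
  then $\pi(g''g'^{-1})\in\pi(F)$ by (ii). So $g''g'^{-1}\in F$ by
  Proposition~\ref{inject}.
\end{proof}

An edge path in $\Y$ therefore lifts uniquely to a sequence of cosets,
once a coset over its first vertex is given. By the uniqueness in
Lemma~\ref{edge}, stationary steps, backtracks and boundaries of
triangles have closed lifts.

\begin{lemma}\label{rectangle}
  Every lift of the boundary of a rectangle is closed.
\end{lemma}

\begin{proof}
  Translate so that the lift starts at $F$, over $\delta$. The other
  corners are obtained by replacing $\delta_i$ by an arc $c$, or
  $\delta_j$ by an arc $c'$, or both. The connected graphs
  $\delta_i\cup c$ and $\delta_j\cup c'$ miss each other and the
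  remaining $\delta_l$. The outer boundaries of thin neighbourhoods of
  these graphs are disjoint circles, and at least one does not enclose
  the other. So, exchanging $i$ and $j$ if necessary, there is a disc $E$
  that contains $\delta_i\cup c$, misses $\delta_j\cup c'$ and has
  boundary disjoint from $\delta$.

  Let $I=\{k\mid\delta_k\subset E\}$. By the classification of surfaces,
  some compactly supported homeomorphism fixing $\delta$ takes $E$ to
  $D_I$. It represents an element of $\pi(F)$ by (ii), so after a further
  translation we may assume that $E=D_I$.

  Apply Lemma~\ref{slide} inside and outside $D_I$. We obtain loops
  $g\in K_i$ inside $D_I$ and $h\in K_j$ outside it, represented by
  homeomorphisms with disjoint supports that take $\delta_i$ to $c$ and
  $\delta_j$ to $c'$ respectively. The loop $g$ is a word in $t_i$ and
  the $u_{ik}$ with $k\in I\setminus\{i\}$. Now $h$ commutes with $t_i$
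  by \eqref{Ctt} and \eqref{ut}. It commutes with these $u_{ik}$ by (B),
  since $D_{ik}\subset D_I$. So $gh=hg$, and the lift is
  \[
    F\ \sim_i\ Fg\ \sim_j\ Fhg=Fgh\ \sim_i\ Fh\ \sim_j\ F. \qedhere
  \]
\end{proof}

By Theorem~\ref{simply} it follows that every lift of a closed edge path
in $\Y$ is closed.

\begin{proof}[Proof of Theorem~\ref{main}]
  Given $b\in\PureHilden{2n}$, choose a representative $\phi$ such that
  $\delta\cdot\phi$ is generic. Join $\delta$ to this vertex and lift the
  path, starting at $F$. If the lift ends at $Fg$, then
  $b\,\pi(g)^{-1}\in\pi(F)$ by (ii). So $\pi$ is surjective.

  Now suppose that $\pi(g)=1$. Write $g=g_m\cdots g_1$ with
  $g_s\in G_{j_s}$, and represent $\pi(g_s)$ by a homeomorphism $\phi_s$
  preserving each $\delta_l$ with $l\ne j_s$. Put $v^0=\delta$ and
  $v^s=\delta\cdot\phi_s\cdots\phi_1$. Then $v^{s-1}$ and $v^s$ differ at
  most in their $j_s$th arcs, and the cosets
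  \[
    F\ \sim_{j_1}\ Fg_1\ \sim_{j_2}\ Fg_2g_1\ \sim_{j_3}\ \cdots\
    \sim_{j_m}\ Fg
  \]
  lie over $v^0,\dots,v^m$.

  The last system $v^m$ is isotopic to $\delta$ relative to $Z$. Cut an
  isotopy into steps so short that, in each step, the $n$ arcs sweep out
  disjoint sets. Moving one arc at a time, we can then continue the
  sequence from $v^m$ to $\delta$ through systems over which $Fg$ still
  lies. Finally, make all the systems generic by slightly perturbing each
  arc other than the $\delta_l$, in the same way wherever it occurs.

  We now have a closed edge path in $\Y$ with a lift from $F$ to $Fg$.
  Hence $g\in F$, and $g=1$ by Proposition~\ref{inject}.
\end{proof}

\section{Properties of the point pushing subgroups}\label{properties}

We still have to derive (A) and (B) from $R$. Let $j,k,l$ be distinct. If
$(j,l,k)$ is cyclically ordered then, by \eqref{all} and \eqref{mixed},
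$u_{jl}$ commutes with both $p_{jk}p_{lk}$ and $u_{jk}p_{lk}$. Otherwise
it commutes with both $p_{lk}p_{jk}$ and $p_{lk}u_{jk}$. Cancelling
$p_{lk}$ gives
\begin{equation}\label{key}
  u_{jl}\comm
  \begin{cases}
    p_{jk}\,u_{jk}^{-1} & \text{if $(j,l,k)$ is cyclically ordered,}\\
    u_{jk}^{-1}\,p_{jk} & \text{if $(j,k,l)$ is cyclically ordered.}
  \end{cases}
\end{equation}

\begin{proposition}\label{propB}
  Property \textup{(B)} holds.
\end{proposition}

\begin{proof}
  The statement is symmetric in $i$ and $k$, so let $(i,j,k)$ be
  cyclically ordered. Consider the following elements of $K_j$, where
  $l\notin\{i,j,k\}$.
  \begin{equation}\label{basis}
    \begin{array}{ll}
      t_j,\quad u_{jk}\,u_{ji}, & \\
      u_{jl} & \text{for $(i,l,k)$ cyclically ordered,}\\
      u_{jk}\,u_{jl}\,u_{jk}^{-1}
             & \text{for $(k,l,i)$ cyclically ordered.}
    \end{array}
  \end{equation}
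  They are lassos round $z_{2j}$, round $D_{ik}$ and round the remaining
  $\delta_l$. In the first two lines the tails are straight. In the third
  the tail avoids $D_{ik}$ by leaving the polygon just before $\delta_k$
  and re-entering just after it. So there is one lasso for each hole of
  $\Omega_j\setminus(\{z_{2j}\}\cup D_{ik})$, and their tails can be
  drawn disjointly in this region. They therefore generate its
  fundamental group.

  Each $\alpha_{ik}$ commutes with the first line by \eqref{Cpt},
  \eqref{ut} and \eqref{all}, and with the second by \eqref{C1}. By
  \eqref{key} the element in the third line equals
  $p_{jk}u_{jl}p_{jk}^{-1}$, which commutes with $\alpha_{ik}$ by
  \eqref{C3}.
\end{proof}

\begin{proposition}
  Property \textup{(A)} holds.
\end{proposition}

\begin{proof}
  Observe that if $g$ normalises a subgroup $L$, and $w$ commutes with
  some element of the coset $Lg=gL$, then $g$ normalises
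  $\langle L,w\rangle$. Indeed, both $L$ and that element do so.

  Each $t_k$ either lies in $K_j$ or centralises it.

  For $p_{jk}$, take $L=\langle t_j,u_{jk}\rangle$. This is centralised
  by $p_{jk}t_j$, by \eqref{Cpt} and \eqref{ut}, and so is normalised by
  $p_{jk}$. By \eqref{key} and the observation, $p_{jk}$ normalises
  $\langle L,u_{jl}\rangle$ for each $l\ne j,k$. Hence it normalises
  $K_j$.

  For $p_{ik}$ with $(i,j,k)$ cyclically ordered, let $L$ be generated by
  the elements \eqref{basis}. We have just seen that $p_{ik}$ centralises
  $L$. By \eqref{mixed}, applied to $(j,k,i)$, the element $u_{jk}$
  commutes with $u_{jk}u_{ji}\,p_{ik}\in Lp_{ik}$. So $p_{ik}$ normalises
  $\langle L,u_{jk}\rangle=K_j$.
\end{proof}

\end{document}
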